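\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathcal L}
\newcommand{\KK}{\mathcal K}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\id}{\mathcal I}
\newcommand{\unit}{\mathbb I}
\newcommand{\dt}{\Delta t}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\allowdisplaybreaks

\begin{document}
\title{Structure-preserving Schemes of Optimal Cost for Lindblad Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every order $M$, we construct a linear, completely positive and trace-preserving scheme for Lindblad equations that evaluates the jump superoperator $M$ times per step. No scheme of order $M$ can use fewer evaluations. Its global error is at most $5\Lambda^{M+1}T\dt^M/(M+1)!$ for every step size and dimension, where $\Lambda$ bounds the generator. This improves the error theorem of Cao and Lu and gives the optimal cost as a function of time and accuracy. We also study schemes that only add and compose Kraus maps, as those of Cao and Lu do. On a fixed time interval, the optimal cost of accuracy $\eps$ in this class is $(\log\frac1\eps)^{2+o(1)}$.
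\end{abstract}
\maketitle

\section{Introduction}

The density matrix of a finite-dimensional Markovian open quantum system obeys a Lindblad equation \cite{GKS,Lin}:
\begin{equation}\label{eq:lb}
\dot\rho_t=\LL(\rho_t),\qquad \LL=\LL_J+\LL_L,\qquad
\LL_J(\rho)=J\rho+\rho J^\dagger,\qquad \LL_L(\rho)=\sum_{k=1}^{\varkappa}L_k\rho L_k^\dagger .
\end{equation}
Here $J=-iH-\frac12\sum_kL_k^\dagger L_k$ and $H$ is Hermitian. The flow $e^{t\LL}$ is completely positive (CP) and trace-preserving (TP). Standard Runge--Kutta methods lose positivity \cite{RJ}.

\subsection*{Problem and motivation}
Building on \cite{SGK}, Cao and Lu \cite{CL} constructed CP schemes of every order $M$, normalized by the trace after each step. Put $a=\norm J_\infty$ and $\gamma=\norm{\LL_L}_1$. Their main theorem states that, for $\dt=T/N\le1/a$, the trace-norm error at time $T$ is at most $c_MT^{M+1}/N^M$, where
\begin{equation}\label{eq:cM}
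c_M=\frac{46(a+\gamma)^{M+1}}{(M+1)!}+\sum_{m=1}^{M-1}\frac{4(M-m)!}{M!}\,C(M,m)\,\gamma^ma^{M-m+1}.
\end{equation}
The number $C(M,m)$ is the sum of $1/\prod_jx_j!$ over $x\in\{0,\dots,M-m\}^{2m+2}$ with $\sum_jx_j>M-m$. They ask for similar schemes with a smaller prefactor. Since extra work can always reduce a prefactor, we ask for the best error at a given cost.

\subsection*{Contributions}
Let $\Lambda=2a+\gamma$, $\tau=\Lambda T$ and $\ell=\log(1/\eps)$, where $\eps$ is the target error. We measure cost by the number of evaluations of $\LL_L$.
\begin{itemize}
\item Theorem~\ref{thm:main} gives a linear CPTP scheme of order $M$ with $M$ evaluations per step. Its prefactor is $5\Lambda^{M+1}/(M+1)!$, in diamond norm and without a step restriction. The number of evaluations is minimal, and the bound is optimal up to a factor $2$ in $\Lambda$ and a constant.
\item This scheme reaches error $\eps$ at cost $O(\tau+\ell/\log(e+\ell/\tau))$, which is optimal even among schemes that ignore positivity (Corollary~\ref{cor:cost}).
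\item For schemes that use no subtraction, the optimal cost lies between $c(\tau+\ell)\ell^{1-\delta}$ and $C(\tau+\ell)\ell$. This holds for every $\delta>0$, with $c=c(\delta)>0$, when $\eps\le c$ and $1\le\tau\le\eps^{-c}$ (Theorems~\ref{thm:pos} and~\ref{thm:low}).
\end{itemize}
Thus complete positivity itself costs essentially nothing, whereas enforcing it term by term costs about a factor $\log(1/\eps)$.

\subsection*{Organization of this work}
Earlier methods and the cost models are described in \S\ref{sec:review}. The optimal scheme is built in \S\ref{sec:taylor}, and schemes without subtraction are treated in \S\ref{sec:pos}. Open questions appear in \S\ref{sec:end}. The proofs are in the appendices.

\subsection*{Notations}
The dimension is $\mathsf d$, the identity matrix is $\unit$, and the identity superoperator is $\id$. We write $\KK[A](\rho)=A\rho A^\dagger$. For superoperators, $\norm\cdot_1$ is the induced trace norm and $\norm\cdot_\diamond\ge\norm\cdot_1$ is the diamond norm. Both equal $\norm{\Phi^*(\unit)}_\infty$ when $\Phi$ is CP. Hence $\gamma\le2a$, $\norm{\LL_J}_\diamond+\norm{\LL_L}_\diamond\le\Lambda$, and $e^{t\LL_J}=\KK[e^{tJ}]$ has norm at most $1$ for $t\ge0$. We assume $a>0$.

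Let $R_k(x)=\sum_{n>k}x^n/n!$. For $x\ge0$,
\begin{equation}\label{eq:tail}
R_M(x)\le\frac{2x^{M+1}}{(M+1)!}\qquad\text{if }x^{M+1}\le(M+1)!,
\end{equation}
because the AM--GM inequality then gives $x\le(M+2)/2$.

\section{On structure-preserving methods for Lindblad equations}\label{sec:review}

\subsection{Methods based on Duhamel's principle}
The schemes of \cite{CL} expand $e^{\dt\LL}$ in the number $m\le M$ of jumps. They replace each $e^{tJ}$ by its Taylor polynomial of degree $M-m$, and each integral over a simplex by a positive cubature rule of that degree. The number of nodes is exponential in $M$. Li and Wang \cite{LW} obtained factorial error bounds with nested Gauss rules, again with exponentially many terms.

Appel\"o and Cheng \cite{AC} use integrating factors with nonnegative Runge--Kutta tableaux. The nested Picard schemes of Hu, Appel\"o and Cheng \cite{HAC1} have arbitrary order and cost about $M!/2^M$. Their multistep Gregory schemes \cite{HAC2} cost $O(M)$ per step and are constructed up to order nine, with the remark that the weights of \cite{For} allow higher orders. Robin, Rouchon and Sellem \cite{RRS} give a linear normalization that turns CP schemes into channels.

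The step restriction of \cite{CL} can be dropped for the original schemes, with a factorial prefactor.

\begin{proposition}\label{prop:old}
Whenever the normalized order-$M$ scheme of \cite{CL} is defined, its error at time $T$ is at most $8\Lambda^{M+1}T^{M+1}/((M+1)!\,N^M)$, for every $N\ge1$.
\end{proposition}

This does not reduce their cost, which is the main obstacle.

\subsection{Other constructions}
Hutin and Tilloy \cite{HT} obtain Kraus operators of any order from a dilation. For $\varkappa=1$ their number is a Fibonacci number, so it is also exponential in $M$. Quantum algorithms with the query count of Corollary~\ref{cor:cost} were found recently \cite{CGWZ,Kit,WY}. They act on an enlarged Hilbert space and do not give a recursion on $\mathsf d\times\mathsf d$ matrices.

\subsection{Two cost models}
A \emph{scheme with $s$ evaluations} starts from $\rho_0$, $\unit$ and $J$. It may form linear combinations, products and adjoints freely, and it applies $\LL_L$ at most $s$ times.

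A \emph{positive scheme with $s$ stages} has the form
\begin{equation}\label{eq:class}
X_i=\Phi_{i0}(\rho_0)+\sum_{1\le j<i}\Phi_{ij}(\LL_LX_j),\qquad 1\le i\le s+1,
\end{equation}
with output $X_{s+1}/\tr X_{s+1}$. Each $\Phi_{ij}$ is a finite sum of maps $\KK[f(J)]$, with $f$ holomorphic near the closed left half-plane. The functions $f$ may depend on $T,\tau,\eps$, but not otherwise on the Lindbladian or its dimension. A composition of such normalized steps is again a positive scheme. For time-independent generators, the schemes of \cite{CL,LW,AC,HAC1,HAC2} have the form \eqref{eq:class} before normalization and rank truncation.

Let $S(\tau,\eps)$ and $S_+(\tau,\eps)$ be the least $s$, in the two models, that gives trace-norm error at most $\eps$ at time $T$. The error bound must hold in all dimensions, for all density matrices and all Lindbladians with $\Lambda T\le\tau$.

\begin{table}[ht]
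\caption{Schemes of order $M$. The middle rows can be made linear and TP by \cite{RRS}.}
\begin{tabular}{lccc}
\toprule
Method & CP & Linear and TP & Evaluations per step\\
\midrule
Taylor & no & yes & $M$\\
Cao--Lu \cite{CL}, term by term & yes & no & exponential in $M$\\
Nested Picard \cite{HAC1} & yes & no & about $M!/2^M$\\
Gregory multistep \cite{HAC2}, $M\le9$ & yes & no & $O(M)$\\
Theorem~\ref{thm:main} & yes & yes & $M$\\
\bottomrule
\end{tabular}
\end{table}

\section{A completely positive Taylor scheme}\label{sec:taylor}

We start from $\mathcal T=\sum_{k=0}^M(\dt\LL)^k/k!$, which is TP but in general not CP. One can restore complete positivity by mixing in the depolarizing channel \cite{HE}, but the weight this needs grows with $\mathsf d$. Our correction is independent of the dimension.

\subsection{Step (I): Restore complete positivity.}
Define the CP maps
\begin{equation}\label{eq:C}
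\QQ=\frac1a\KK[J]+\LL_L,\qquad
\mathcal C=\sum_{k=0}^MR_{M-k}(a\dt)\,\frac{(\dt\,\QQ)^k}{k!}.
\end{equation}
Every term of $\mathcal C$ is $O(\dt^{M+1})$.

\begin{lemma}\label{lem:cp}
For every $\dt>0$, the map $\mathcal T+\mathcal C$ is CP, and $\norm{\mathcal C}_\diamond\le\eta:=R_M(\Lambda\dt)$.
\end{lemma}

\subsection{Step (II): Restore the trace.}
The scheme is the linear map
\begin{equation}\label{eq:A}
\mathcal A^{(M)}_{\dt}(\rho)=\frac1{1+\eta}\Big(\mathcal T(\rho)+\mathcal C(\rho)+\big(\eta\tr\rho-\tr\mathcal C(\rho)\big)\frac{\unit}{\mathsf d}\Big).
\end{equation}

\subsection{Step (III): Share the evaluations.}
For Hermitian $\rho$, the matrices $P_k=(\dt\LL)^k\rho/k!$ and $Q_k=(\dt\QQ)^k\rho/k!$ are Hermitian. So one evaluation of $\LL_L$ serves both, just as one complex Fourier transform computes two real ones. With $P_0=Q_0=\rho$ and $Z_k=\LL_L(P_k+iQ_k)$,
\begin{equation}\label{eq:rec}
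P_{k+1}=\frac{\dt}{k+1}\Big(JP_k+(JP_k)^\dagger+\frac{Z_k+Z_k^\dagger}2\Big),\qquad
Q_{k+1}=\frac{\dt}{k+1}\Big(\frac{JQ_kJ^\dagger}a+\frac{Z_k-Z_k^\dagger}{2i}\Big).
\end{equation}
One step takes $(2\varkappa+3)M$ matrix products, against $(2\varkappa+1)M$ for $\mathcal T$ alone.

\subsection{Error quantifications}

\begin{theorem}[Error analysis]\label{thm:main}
For all $M\ge1$ and $\dt>0$, the map $\mathcal A^{(M)}_{\dt}$ is CPTP, and it is applied to a density matrix with $M$ evaluations of $\LL_L$. For all $T>0$ and $N\ge1$,
\[
\big\lVert\big(\mathcal A^{(M)}_{T/N}\big)^N-e^{T\LL}\big\rVert_\diamond\le\frac{5\,\Lambda^{M+1}}{(M+1)!}\,\frac{T^{M+1}}{N^M}.
\]
The same holds if $a$ and $\gamma$ are replaced throughout by upper bounds.
\end{theorem}

\begin{remark}[Comparison with \eqref{eq:cM}]\label{rem:cmp}
For any fixed Lindbladian with $\gamma>0$, the new prefactor is smaller than $c_M$ by a factor $M^{M-o(M)}$. At equal order it can be larger when $\gamma/a$ is very small. However, throughout the range $a\dt\le1$ of \cite{CL}, our bound at order $2M$ is smaller than their bound at order $M$, for every Lindbladian and every $M$.
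\end{remark}

The matching lower bound is a dissipative analogue of the counting argument for Hamiltonian simulation in \cite{BCCKS}.

\begin{proposition}\label{prop:poisson}
A scheme with $s$ evaluations per step has order at most $s$. Over the Lindbladians with $\Lambda\dt\le x$, the supremum of its one-step error is at least
\[
e^{-x/2}R_s(x/2)\ge e^{-x/2}\frac{(x/2)^{s+1}}{(s+1)!}.
\]
\end{proposition}

\begin{corollary}\label{cor:cost}
For $\tau\ge1$ and $0<\eps\le1/4$,
\[
S(\tau,\eps)=\Theta\Big(\tau+\frac{\ell}{\log(e+\ell/\tau)}\Big).
\]
The upper bound is attained, in diamond norm, by the channel \eqref{eq:A}.
\end{corollary}

\section{Schemes without subtraction}\label{sec:pos}

The intermediate matrices in \eqref{eq:rec} are indefinite. Low-rank methods and unravelings need every stage to be positive, as in \eqref{eq:class}. For this class we use a convolution quadrature in the sense of Lubich \cite{Lub}. Nonnegative multistep formulas of every order are known to exist \cite{NK}; see also \cite{For,HAC2}. We need explicit weights whose error is controlled uniformly in $M$.

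\subsection{Step (I): Positive weights.}
The Adams--Bashforth coefficients
\[
\beta_k=\frac1{k!}\int_0^1\theta(\theta+1)\cdots(\theta+k-1)\dd\theta
\]
satisfy $0<\beta_k\le\beta_1=\frac12$ for $k\ge1$. Expanding $\int_0^1x^{-\theta}\dd\theta$ in $y=1-x$ gives
\begin{equation}\label{eq:AB}
\frac1{-\log x}=\frac xy+x\sum_{k\ge0}\beta_{k+1}y^k,\qquad 0<|y|<1.
\end{equation}
We apply Euler's transformation to this series before truncating it. Put $b=1/(2M)$ and $\phi(x)=y/(b+y)$. Then $\sum_k\beta_{k+1}y^k=\sum_j\alpha_j\phi^j$ for small $y$, where
\begin{equation}\label{eq:alpha}
\alpha_0=\frac12,\qquad 0<\alpha_j=\sum_{k=1}^j\binom{j-1}{k-1}\beta_{k+1}b^k\le\frac b2(1+b)^{j-1}\quad(j\ge1).
\end{equation}
Define the weights $w_k$ by
\begin{equation}\label{eq:W}
W(x)=\sum_{k\ge1}w_kx^k=\frac x{1-x}+x\sum_{j=0}^M\alpha_j\phi(x)^j .
\end{equation}

\subsection{Step (II): The recursion.}
Let $n=8M^2$, $h=\dt/n$ and $E=\KK[e^{hJ}]$. Define $\mathcal B^{(M)}_{\dt}(\rho)=X_n$, where
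\begin{equation}\label{eq:B}
X_i=w_iE^i(\rho)+h\sum_{1\le j<i}w_{i-j}E^{i-j}(\LL_LX_j),\qquad1\le i\le n.
\end{equation}
No starting procedure is needed. In the variables $E^{-i}X_i$ the convolution has scalar coefficients, so each stage takes $O(\varkappa)$ matrix products and at most $n$ matrix additions.

\subsection{Error quantifications}

\begin{theorem}\label{thm:pos}
All $w_k$ are positive, so \eqref{eq:B} is a positive scheme with fewer than $8M^2$ stages. If $\Lambda\dt\le M/25$, then
\[
\big\lVert\mathcal B^{(M)}_{\dt}-e^{\dt\LL}\big\rVert_\diamond\le44Me^{-M}.
\]
Consequently $S_+(\tau,\eps)\le C\big(\tau+\log\frac\tau\eps\big)\log\frac\tau\eps$ for $\tau\ge1$ and $\eps\le1/4$, with $C$ absolute.
\end{theorem}

Here $M$ is an accuracy parameter; we do not claim classical order $M$ for fixed $n$. No positive scheme is substantially cheaper.

\begin{theorem}\label{thm:low}
For every $\delta>0$ there is $c>0$ such that
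\[
S_+(\tau,\eps)\ge c\,(\tau+\ell)\,\ell^{1-\delta}\qquad\text{whenever }0<\eps\le c\text{ and }1\le\tau\le\eps^{-c}.
\]
\end{theorem}

In particular, a positive scheme that obeys the bound of Theorem~\ref{thm:main} needs $M^{2-o(1)}$ stages per step.

A positive quadrature rule of degree $M$ on equispaced nodes is known to need about $M^2$ nodes \cite{Wil}. In \eqref{eq:class}, however, nothing is equispaced, and the stages need not even be attached to times. The proof first shows that positivity forces such times to exist. It then shows that these times must contain approximate copies of all short patterns of gaps, and that only a large set can do so.

\section{Conclusion and outlook}\label{sec:end}

A CPTP integrator can match the Taylor method in order and in the number of jump evaluations, and its cost is optimal. Schemes without subtraction can have polylogarithmic cost in $1/\eps$, but on a fixed interval the exponent is exactly $2$.

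Three gaps remain: the factor $2$ between Theorem~\ref{thm:main} and Proposition~\ref{prop:poisson}, the factor $\ell^\delta$ in Theorem~\ref{thm:low}, and the range $\tau>\eps^{-c}$ of that theorem. All results concern time-independent generators and exact arithmetic. Like $\mathcal T$, the scheme \eqref{eq:A} is subject to cancellation when $\Lambda\dt$ is large. We have not tested the schemes numerically.

\appendix

\section{Proofs for \S\ref{sec:review} and \S\ref{sec:taylor}}

Write $t=\dt$ and $r=(\Lambda t)^{M+1}/(M+1)!$. We use the normalization lemma of \cite{CL}:
\begin{equation}\label{eq:normalize}
\text{if $\mathcal B$ is CP and $\norm{\mathcal B-e^{t\LL}}_1\le\xi<1$, then $N$ normalized steps have error at most $2N\xi$.}
\end{equation}
Indeed, normalizing $\mathcal B(\rho)$ moves it by $|\tr\mathcal B(\rho)-1|\le\xi$, and the local errors add because $e^{t\LL}$ is a contraction.

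\subsection*{Proof of Proposition~\ref{prop:old}}
Consider the unnormalized scheme as a power series in $t$. In its $m$-jump term, the weights are positive and sum to $1/m!$, and the gaps between jumps sum to $t$. So the norms of its coefficients are majorized by those of $e^{2at}(\gamma t)^m/m!$.

Thus both the scheme and $e^{t\LL}$ are majorized by $e^{\Lambda t}$. They agree through degree $M$, so they differ by at most $2R_M(\Lambda t)$. If $r<1/4$, then \eqref{eq:tail} and \eqref{eq:normalize} give the bound $8Nr$. Otherwise $8Nr\ge2$ and the bound is trivial.\qed

\subsection*{Proof of Lemma~\ref{lem:cp}}
Let $S$ be the nilpotent shift on $\mathbb C^{M+1}$, with $S|j\rangle=|j+1\rangle$ for $j<M$ and $S|M\rangle=0$. A tilde means that $J$ and $L_k$ are replaced by $\tilde J=S\otimes J$ and $S\otimes L_k$ in \eqref{eq:lb} and \eqref{eq:C}, with $a$ unchanged. The map $e^{t\tilde\LL}$ is CP by the Lie product formula, since $e^{t\tilde\LL_J}=\KK[e^{t\tilde J}]$ and $\tilde\LL_L$ are CP.

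Put $\mathcal R=a\id+\tilde\QQ$. The maps
\[
\mathcal R+\tilde\LL=\KK\big[\sqrt a\,\unit+\tilde J/\sqrt a\big]+2\tilde\LL_L,\qquad
\mathcal R-\tilde\LL=\KK\big[\sqrt a\,\unit-\tilde J/\sqrt a\big]
\]
are CP. Call them $2\mathcal P_+$ and $2\mathcal P_-$. Then
\[
\mathcal R^n-\tilde\LL^n=(\mathcal P_++\mathcal P_-)^n-(\mathcal P_+-\mathcal P_-)^n
\]
is twice the sum of the products with an odd number of factors $\mathcal P_-$, so it is CP. Therefore
\[
\Psi:=\sum_{n\le M}\frac{t^n}{n!}\tilde\LL^n+\sum_{n>M}\frac{t^n}{n!}\mathcal R^n
=e^{t\tilde\LL}+\sum_{n>M}\frac{t^n}{n!}\big(\mathcal R^n-\tilde\LL^n\big)
\]
is CP.

Let $V=\sum_{j=0}^M|j\rangle\otimes\unit$, and define $(\Pi\Phi)(\rho)=V^\dagger\Phi(|0\rangle\langle0|\otimes\rho)V$. The operation $\Pi$ is linear and sends CP maps to CP maps. Apply it to a term with $j$ lifted factors on the left of $\rho$ and $j'$ on the right. If $j,j'\le M$, it removes the tildes; otherwise it gives zero. Hence $\Pi\tilde\LL^n=\LL^n$ and $\Pi\tilde\QQ^n=\QQ^n$ for $n\le M$, while $\Pi\tilde\QQ^n=0$ for $n>M$. The binomial theorem now gives
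\[
\Pi\Psi=\mathcal T+\sum_{k=0}^M\frac{(t\QQ)^k}{k!}\sum_{j>M-k}\frac{(at)^j}{j!}=\mathcal T+\mathcal C ,
\]
so this map is CP. Finally, $\norm\QQ_\diamond\le a+\gamma$, and thus
\[
\norm{\mathcal C}_\diamond\le\sum_{j+k>M}\frac{(at)^j((a+\gamma)t)^k}{j!\,k!}=R_M(\Lambda t).\tag*{\qed}
\]

\subsection*{Proof of Theorem~\ref{thm:main}}
The last term in \eqref{eq:A} is $\mathcal D(\rho)=\tr[(\eta\unit-\mathcal C^*(\unit))\rho]\,\unit/\mathsf d$. It is CP because $\mathcal C^*(\unit)\le\eta\unit$. Also $\mathcal T$ and $(\mathcal C+\mathcal D)/\eta$ are TP. By Lemma~\ref{lem:cp}, $\mathcal A^{(M)}_t$ is CPTP. The evaluation count follows from \eqref{eq:rec}.

Taylor's formula and $\norm{e^{u\LL}}_\diamond=1$ give
\[
\norm{e^{t\LL}-\mathcal T}_\diamond=\Big\lVert\int_0^t\frac{(t-u)^M}{M!}\LL^{M+1}e^{u\LL}\dd u\Big\rVert_\diamond\le r.
\]
Since $(\mathcal C+\mathcal D)/\eta$ is a channel, $\norm{\mathcal A^{(M)}_t-e^{t\LL}}_\diamond\le r+2\eta$. If $r\le1$, this is at most $5r$ by \eqref{eq:tail}. If $r>1$, the distance between the two channels is at most $2\le5r$. A telescoping sum gives the global bound $5Nr$. Only the inequalities $\norm J_\infty\le a$ and $\norm{\LL_L}_1\le\gamma$ were used.\qed

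\subsection*{Proof of Remark~\ref{rem:cmp}}
Put $n=M-m+1\ge2$. Keeping the terms with $\sum_jx_j=n$ gives
\[
C(M,m)\ge\frac{(2m+2)^n-(2m+2)}{n!}.
\]
Taking $m=\lceil M/\log M\rceil$ in \eqref{eq:cM} shows that $c_M\ge M^{M-o(M)}/M!$, which proves the first claim.

For the last claim, use $\Lambda\le2(a+\gamma)$ and $\Lambda t\le4$. The ratio of our bound to the first term of theirs is then at most
\[
\frac5{46}\,2^{M+1}4^M\frac{(M+1)!}{(2M+1)!}.
\]
This is below $0.7$ for $M=1,2$ and decreases for $M\ge2$.\qed

\subsection*{Proof of Proposition~\ref{prop:poisson}}
Take $H=0$ and $\rho_0=|0\rangle\langle0|$, and let $L_1$ be $\sqrt\gamma$ times the cyclic shift in dimension $s+2K+1$. Then $J=-\gamma\unit/2$ and $\Lambda=2\gamma$. Choose $\gamma t=x/2$.

After $k\le s$ evaluations, every computed matrix lies in the $*$-algebra spanned by $\unit$ and $|0\rangle\langle0|,\dots,|k\rangle\langle k|$. So the output is diagonal, with equal entries at the sites $s+1,\dots,s+2K$. The exact diagonal $(p_k)$ is the Poisson law of mean $x/2$, reduced modulo the dimension. The error is therefore at least $\sum_{k=s+1}^{s+K}|p_k-p_{k+K}|$.

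For $K=1$ this is asymptotic to $(\gamma t)^{s+1}/(s+1)!$ as $t\to0$, so the order is at most $s$. As $K\to\infty$ it tends to $e^{-x/2}R_s(x/2)$.\qed

\subsection*{Proof of Corollary~\ref{cor:cost}}
Let $g=\log(e+\ell/\tau)$. Take $N=1$ and $M+1\ge K\max(\tau,\ell/g)$. For a large absolute constant $K$, we have $(M+1)/(e\tau)\ge e^{g/2}$. So the error is at most $5(e\tau/(M+1))^{M+1}\le5e^{-K\ell/2}\le\eps$.

Conversely, let $\mathsf N$ be Poisson with mean $\mu=\tau/2$. Proposition~\ref{prop:poisson}, applied to the whole interval, requires $\mathbb P(\mathsf N>s)\le\eps\le1/4$. This forces $s\ge1$. By Chebyshev's inequality it also forces $s>\mu/2$ when $\mu\ge6$. Hence $s\ge\tau/12$.

Moreover $\eps\ge e^{-\mu}(\mu/(s+1))^{s+1}$, so $\ell\le Cs\log(e+s/\tau)$. Either $s\ge\ell$, or this gives $s\ge\ell/(Cg)$.\qed

\section{Proof of Theorem~\ref{thm:pos}: Details of the error analysis}

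All operator norms here are diamond norms. Put $B=h\LL_L$ and $Z=h\LL_J$. The hypothesis gives $\norm B+\norm Z\le b/100$. Also $b\le1/2$, $\norm E\le1$ and $\norm{\id-E}\le\norm Z$.

\subsection{Positivity of the weights}
By \eqref{eq:alpha}, $\sum_{j\le M}\alpha_j\le\frac12(1+b)^M\le\sqrt e/2$. We have $|\phi(x)|\le1$ when $\operatorname{Re}x\le1+b/2$. Cauchy's estimate on $|x|=1+b/2$ therefore gives
\begin{equation}\label{eq:wk}
|w_k-1|\le\frac{\sqrt e}2(1+b/2)^{-(k-1)}<1.
\end{equation}

\subsection{A contour representation}
Continue \eqref{eq:B} to all $i\ge1$. For small $x$, we have $\sum_iX_ix^i=F(x)\rho$, where
\[
F=(\id-\widehat WB)^{-1}\widehat W,\qquad
\widehat W=W(xE)=xE\,Y^{-1}+\sum_{k\ge1}(w_k-1)(xE)^k,\qquad Y=\id-xE.
\]
Consider the region $\Omega=\{|x|\le1+b/4,\ |1-x|\ge b/8\}$. There $|x|\le9/8$ and $\norm{Y-(1-x)\id}\le b/80$. Hence $\norm{xEY^{-1}}\le10/b$. By \eqref{eq:wk}, the series in $\widehat W$ has norm at most $6/b$. So
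\[
\norm{\widehat W}\le16/b,\qquad \norm{\widehat WB}\le0.16,\qquad\norm F\le20/b\qquad\text{on }\Omega .
\]
Thus $F$ is holomorphic near $\Omega$, and the residue theorem gives
\begin{equation}\label{eq:contour}
\mathcal B^{(M)}_{\dt}=\frac1{2\pi i}\oint_{|x|=1+b/4}\frac{F(x)}{x^{n+1}}\dd x-\frac1{2\pi i}\oint_{|1-x|=b/8}\frac{F(x)}{x^{n+1}}\dd x .
\end{equation}
The first term has norm at most $40M(1+\frac1{8M})^{-8M^2}\le43Me^{-M}$.

\subsection{Error from the small circle}
On $|1-x|=b/8$, put $\sigma=-\log x$. Then $|\sigma|\ge\log(1+b/8)>b/100$. Define
\[
W_0=(\sigma-Z)^{-1},\qquad F_0=(\id-W_0B)^{-1}W_0=(\sigma-h\LL)^{-1}.
\]
The curve traced by $\sigma$ encloses the spectrum of $h\LL$, and $\mathrm dx/x=-\mathrm d\sigma$. So if $F$ is replaced by $F_0$, the second term of \eqref{eq:contour}, with its sign, equals $e^{nh\LL}=e^{\dt\LL}$.

On this circle $\norm Y\le11b/80$, so $\norm{\phi(xE)}\le11/69<1/6$. Since $xE=e^{-(\sigma-Z)}$, the functional calculus applied to \eqref{eq:AB}--\eqref{eq:W} gives
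\[
\norm{W_0-\widehat W}\le\frac98\sum_{j>M}\alpha_j6^{-j}\le6^{-M}.
\]
In particular $\norm{W_0}\le17/b$. The identity
\[
F-F_0=(\id-\widehat WB)^{-1}(\widehat W-W_0)(\id-BW_0)^{-1}
\]
yields $\norm{F-F_0}\le2\cdot6^{-M}$. Also $|x|^{-n-1}\le(1-\frac1{16M})^{-8M^2-1}\le e^{0.6M}$. So replacing $F$ by $F_0$ changes the second term by at most $\frac b4\,6^{-M}e^{0.6M}\le e^{-M}$. The total error is at most $44Me^{-M}$.

\subsection{The cost}
Take $N=\lceil25\tau/M\rceil$ steps, with $M=\lceil C\log(\tau/\eps)\rceil$ and $C$ large. By \eqref{eq:normalize}, the error is at most $88(25\tau+M)e^{-M}\le\eps$. The number of stages is at most $8M^2N\le200\tau M+8M^2$.\qed

\section{Proof of Theorem~\ref{thm:low}}

Rescale time so that $T=1$, and fix a positive scheme with $s$ stages and error at most $\eps$. We may assume $s\le(\tau+\ell)\ell$.

Choose integers $r,h\ge2$ with $(1-2^{-h})(1-1/r)>1-\delta$, and put $m=r^h$. Constants in this appendix depend only on $\delta$, and $\eps$ is taken sufficiently small. Let $q$ be the largest number of the form $K_0^{2^h}$, with $K_0\in\mathbb N$, that does not exceed $c_1\ell/\log\ell$. The small constant $c_1$ is fixed later. Put
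\[
\lambda=\max(\tau,q)/32,\qquad D=\lambda q,\qquad\theta=1/8 .
\]

\subsection{Reduction to a sum over paths}
An \emph{edge} is a pair $e=(j,i)$ with $0\le j<i\le s+1$. Write $\Phi_e=\Phi_{ij}=\sum_\alpha\KK[f_{e,\alpha}(J)]$, and define the vector
\[
v_e(\omega)=\big(f_{e,\alpha}(-i\omega-\tfrac18)\big)_\alpha .
\]
A \emph{$k$-path} $p$ is a sequence $0=i_0<\dots<i_{k+1}=s+1$, with edges $e_l=(i_l,i_{l+1})$. The matrix $X_{s+1}$ is the sum of $\Phi_{e_k}\LL_L\cdots\LL_L\Phi_{e_0}(\rho_0)$ over all paths.

Let $\mathfrak S_k=\{g\in[0,1]^{k+1}:\sum_lg_l=1\}$, with measure $\mathrm dg_0\cdots\mathrm dg_{k-1}$. For a complex measure $\nu$, let $\norm\nu$ be its total variation, and put $\hat\nu(g)=\int e^{-ig\cdot\omega}\dd\nu(\omega)$. Inner products are antilinear in the first argument.

\begin{lemma}\label{lem:gram}
After multiplying all $\Phi_{s+1,j}$ by one positive constant, the following holds. For $k\le2m$ and every complex measure $\nu$ on $[-\tau/4,\tau/4]^{k+1}$,
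\[
\bigg|\sum_{k\text{-paths}}\Big\lVert\int\bigotimes_{l=0}^kv_{e_l}(\omega_l)\dd\nu(\omega)\Big\rVert^2-\int_{\mathfrak S_k}|\hat\nu|^2\bigg|\le C\eps\norm\nu^2 .
\]
\end{lemma}

\begin{proof}
Fix $\omega,\omega'\in[-\tau/4,\tau/4]^{k+1}$, and work on $\mathbb C^3\otimes\mathbb C^n$ with $n>\max(s,k)$. Let $L_1$ be $\frac12$ times the cyclic shift of the second factor, so that $\gamma=1/4$. Let $H$ be diagonal, with eigenvalue $\omega_l$ on $|1,l\rangle$ and $\omega_l'$ on $|2,l\rangle$ for $0\le l\le k$, and zero elsewhere. Then $\Lambda\le\tau$. Start from the pure state $3^{-1/2}\sum_{j=1}^3|j,0\rangle$.

Let $Z=\tr X_{s+1}$, and let $Z_0/3$ be the trace of the block of $X_{s+1}$ with first index $3$. The number $Z_0$ does not depend on $\omega,\omega',k,n$. In the exact solution this block has trace $1/3$, so $|Z_0/Z-1|\le3\eps$.

The entries $\langle1,k|\cdot|2,k\rangle$ of $X_{s+1}$ and of the exact solution are, respectively,
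\[
\frac{\gamma^k}3\sum_{k\text{-paths}}\prod_l\langle v_{e_l}(\omega_l'),v_{e_l}(\omega_l)\rangle
\qquad\text{and}\qquad
\frac{\gamma^ke^{-\gamma}}3\int_{\mathfrak S_k}e^{-ig\cdot(\omega-\omega')}+o(1),
\]
where $o(1)$ tends to zero as $n\to\infty$. The first, divided by $Z$, is within $\eps$ of the second. Divided by $Z_0$, it is therefore within $C\eps$. Multiply the $\Phi_{s+1,j}$ by $e^\gamma/Z_0$, let $n\to\infty$, and integrate against $\mathrm d\nu(\omega)\,\overline{\mathrm d\nu(\omega')}$.
\end{proof}

\subsection{Attaching a time to each stage}
A \emph{label} is a complex measure $\mu$ on $[-\tau/8,\tau/8]$ with $\norm\mu\le1$. Let $\mu'$ be its translate by $\theta$, so that $\widehat{\mu'}(g)=e^{-i\theta g}\hat\mu(g)$.

For an edge $e$ with label $\mu$, put $u=\int v_e\dd\mu$ and $u'=\int v_e\dd\mu'$. Its \emph{weight} is $\norm u^2$. If $u\ne0$, its \emph{phase} is the complex number $z=\langle u,u'\rangle/\norm u^2$. The weight and phase of a sequence of labelled edges are the products of these. A labelled path is \emph{heavy} if its weight is at least $\sqrt\eps$.

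\begin{lemma}\label{lem:time}
There are nonzero complex numbers $\zeta_0=1,\zeta_1,\dots,\zeta_s$ such that every heavy labelled $m$-path satisfies
\[
\zeta_{i_{l+1}}/\zeta_{i_l}=z_l\big(1+O(\eps^{1/4})\big),\qquad0\le l<m,
\]
where $z_l$ is the phase of its edge $e_l$.
\end{lemma}

\begin{proof}
Take a labelled $k$-path with $k\le2m$, weight $w>0$ and phase $z$. The measure $\nu=\bigotimes_l\mu_l'-e^{-i\theta}\bigotimes_l\mu_l$ has $\hat\nu=0$ on $\mathfrak S_k$. Every summand in Lemma~\ref{lem:gram} is nonnegative, so
\[
\Big\lVert\bigotimes_lu_l'-e^{-i\theta}\bigotimes_lu_l\Big\rVert^2\le C\eps .
\]
Pairing with $\bigotimes_lu_l$ gives
\begin{equation}\label{eq:phase}
|z-e^{-i\theta}|\le C\sqrt{\eps/w}.
\end{equation}

For each stage $i$, consider all labelled sequences of at most $m$ edges that lead from $0$ to $i$. Their weights are bounded. Choose one whose weight is at least half the supremum, and let $\zeta_i$ be its phase. If this phase is undefined or zero, put $\zeta_i=1$.

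Take a heavy $m$-path and $1\le l\le m$. Replace its part before $i_l$ by the sequence chosen for $i_l$. The result is a $k$-path with $k\le2m$ and weight at least $\sqrt\eps/2$. By \eqref{eq:phase}, both paths have phase $e^{-i\theta}+O(\eps^{1/4})$; in particular the exceptional case does not occur at $i_l$. The two paths agree after $i_l$, so $\zeta_{i_l}=z_0\cdots z_{l-1}(1+O(\eps^{1/4}))$. Taking ratios proves the lemma.
\end{proof}

Define the \emph{stage times} by $t_i=-(D/\theta)\arg\zeta_i$, with $\arg\in(-\pi,\pi]$. They are measured in units in which the whole interval has length $D$.

\subsection{Labels that resolve a gap}

\begin{lemma}\label{lem:test}
For $1\le y\le D/2$ there is a label $\mu$ such that
\[
I:=\int_0^1|\hat\mu|^2\dd g\ge\tau^{-1}e^{-Cq\log q},\qquad
\int_0^1(Dg-y)^2|\hat\mu|^2\dd g\le C\min(y,q^2)\,I .
\]
\end{lemma}

\begin{proof}
Put $x_*=y/q$, $u(x)=\sqrt{x(x+2q)}$ and $u_*=u(x_*)\ge1$. With $\kappa(u)=(\sin u/u)^4$, define
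\[
\psi(x)=\kappa\big(u(x)-u_*\big)+\kappa\big(u(x)+u_*\big).
\]
This expression is even in $u$, so $\psi$ is an entire function of $x$.

\emph{Concentration.} For $u\ge0$, the inverse function is $x(u)=\sqrt{u^2+q^2}-q$. Put $b=x'(u_*)=u_*/(x_*+q)$. Then $b\ge1/(2q)$ and $q^2b^2\le\min(2y,q^2)$. The function $x'(u)$ increases and $x'(u)/u$ decreases. Hence, with $v=1+|u-u_*|$,
\[
x'(u)\le bv,\qquad|x(u)-x_*|\le bv^2,\qquad0\le\psi(x(u))\le Cv^{-4}.
\]
It follows that $\int_0^\infty(x-x_*)^2\psi^2\dd x\le Cb^3$. The range $u_*\le u\le u_*+1$ has $x\le x_*+1\le\lambda$, and it gives $\int_0^\lambda\psi^2\dd x\ge b/C$. Substitute $x=\lambda g$, so that $Dg-y=q(x-x_*)$. Then $\psi(\lambda g)$ satisfies the second inequality of the lemma, and $\int_0^1\psi(\lambda g)^2\dd g\ge1/(CD)$.

\emph{Frequencies.} We have $|u(x)|\le|x|+q$ and $|\kappa(z)|\le e^{4|\operatorname{Im}z|}$, so $\psi$ has exponential type at most $4$. On the real line, $\int_0^\infty\psi^2\le C$ and $\psi(-2q-x)=\psi(x)$, while $|\psi|\le2e^{4q}$ on $[-2q,0]$. Thus $\norm\psi_{L^2(\mathbb R)}\le e^{Cq}$. By the Paley--Wiener theorem, $\psi$ is the Fourier transform of an $L^2$ function supported in $[-4,4]$. So $\psi(\lambda g)=\hat\mu_0(g)$, where $\mu_0$ is supported in $[-4\lambda,4\lambda]$ and $\norm{\mu_0}\le e^{Cq}$.

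If $\tau\ge q$, then $4\lambda=\tau/8$, and we take $\mu=\mu_0/\norm{\mu_0}$.

If $\tau<q$, then $4\lambda=q/8$ and $D=q^2/32$. In the integral defining $\hat\mu_0$, replace $e^{-ig\omega}$ by its Lagrange interpolant in $\omega$ at the nodes $j/(8n)$, $0\le j\le n$. For $g\in[0,1]$ and $|\omega|\le q/8$, the interpolation error is at most $q^{n+1}/(n+1)!$, and each Lagrange polynomial has modulus at most $(8nq)^n$. Take $n=C'q$, with $C'$ a large integer. We obtain a measure $\mu_1$ on $[0,1/8]$ with $\norm{\mu_1}\le e^{Cq\log q}$ and $|\hat\mu_1-\hat\mu_0|\le e^{-q}$ on $[0,1]$. This perturbation changes only the constants in the two integral estimates. Take $\mu=\mu_1/\norm{\mu_1}$.

In both cases the lower bound on $I$ follows from $D\le\tau q^2$.
\end{proof}

\subsection{Every pattern of gaps occurs}
We now choose $c_1$, and then the constant $c$ of the theorem, so small that
\begin{equation}\label{eq:par}
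\big(\tau^{-1}e^{-Cq\log q}\big)^m\ge\eps^{1/8},\qquad s^m\le\eps^{-1/8},\qquad D\le\eps^{-1/8}.
\end{equation}

\begin{lemma}\label{lem:pattern}
There is a constant $R$ with the following property. If $y_0,\dots,y_{m-1}\ge1$ and $\sum_ly_l\le D/2$, then there are indices $0=i_0<i_1<\dots<i_m\le s$ with
\[
|t_{i_{l+1}}-t_{i_l}-y_l|\le R\min(\sqrt{y_l},q),\qquad0\le l<m .
\]
\end{lemma}

\begin{proof}
For $l<m$, let $\mu_l$ and $I_l$ be given by Lemma~\ref{lem:test} for $y_l$. Let $\mu_m$ be the unit mass at $0$. Label the edge $e_l$ of every $m$-path $p$ by $\mu_l$, and let $w_p$ be the weight of the path. Put
\[
P=\prod_{l<m}I_l\ge\eps^{1/8},\qquad \sigma_l=\min(\sqrt{y_l},q)/D\in[\eps^{1/8},1/\lambda].
\]

Consider the probability density $P^{-1}\prod_{l<m}|\hat\mu_l(g_l)|^2$ on $[0,1]^m$. Under it, $g_l-y_l/D$ has second moment $O(\lambda^{-2})$. Since $\lambda$ is large, $\sum_{l<m}g_l\le1$ has probability at least $1/2$. Lemma~\ref{lem:gram} therefore gives $\sum_pw_p\ge P/2-C\eps$. The paths that are not heavy contribute at most $s^m\sqrt\eps\le\eps^{3/8}$. So the heavy paths have total weight at least $P/4$.

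Fix $l<m$, and put $\xi_l=e^{-i\theta y_l/D}$. Apply Lemma~\ref{lem:gram} with $\mu_l$ replaced by $\mu_l'-\xi_l\mu_l$. We use the inequalities
\[
\norm{u_l'-\xi_lu_l}\ge|z_l-\xi_l|\,\norm{u_l},\qquad|e^{-i\theta g}-\xi_l|\le|g-y_l/D| .
\]
Together with Lemma~\ref{lem:test}, they give
\[
\sum_{p\text{ heavy}}w_p\,|z_l-\xi_l|^2\le C\sigma_l^2P+C\eps\le C\sigma_l^2P .
\]
Divide by $\sigma_l^2$ and sum over $l$. It follows that some heavy path has $|z_l-\xi_l|\le C\sigma_l$ for all $l<m$.

By Lemma~\ref{lem:time}, this path satisfies $\zeta_{i_{l+1}}/\zeta_{i_l}=\xi_l(1+O(\sigma_l))$. Now take arguments. No multiple of $2\pi$ appears, because $\zeta_0=1$, $\theta\sum_ly_l/D\le1/16$, and the $\sigma_l$ are small.
\end{proof}

\subsection{A pattern that occurs rarely}
A \emph{pattern} is a finite, possibly empty, list $\mathsf P=(y_1,\dots,y_k)$ of numbers in $[1,q]$. An \emph{occurrence} of $\mathsf P$ is a sequence $t^0,\dots,t^k$ in $\{t_1,\dots,t_s\}$ with $|t^l-t^{l-1}-y_l|\le R\sqrt{y_l}$ for all $l$. It \emph{starts} at $t^0$.

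A \emph{$K$-cell} is an interval $[jK,(j+1)K)$ with $j\in\mathbb Z$. Let $n(\mathsf P,K)$ be the number of $K$-cells in which an occurrence of $\mathsf P$ starts. Put $K_j=K_0^{2^j}$, so that $K_h=q$.

\begin{lemma}\label{lem:rare}
For $0\le j\le h$ there is a pattern $\mathsf P_j$, with $r^j-1$ entries in $[1,K_j]$, such that
\[
n(\mathsf P_j,K_j)\le Cs\,(K_j/K_0)^{-(1-1/r)}.
\]
\end{lemma}

\begin{proof}
The empty pattern works for $j=0$. Suppose that $\mathsf P_j$ is given with $j<h$, and put $K=K_j$. For $\mathbf n\in\{1,\dots,K\}^{r-1}$, consider
\[
\mathsf P(\mathbf n)=(\mathsf P_j,\ n_1K,\ \mathsf P_j,\ \dots,\ n_{r-1}K,\ \mathsf P_j).
\]
An occurrence of $\mathsf P(\mathbf n)$ contains $r$ occurrences of $\mathsf P_j$. Each of these has diameter $O(K)$, and $\sqrt{n_iK}\le K$. So their consecutive starting points differ by $n_iK+O(K)$. The $K$-cells of these $r$ starting points therefore determine $\mathbf n$ up to $O(1)$ choices.

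For a $K^2$-cell $B$, let $\nu_B$ count the $K$-cells within distance $CK^2$ of $B$ in which an occurrence of $\mathsf P_j$ starts. Choose $\mathbf n$ uniformly at random. The probability that an occurrence of $\mathsf P(\mathbf n)$ starts in $B$ is at most
\[
\min\big(1,\,C\nu_B^rK^{-(r-1)}\big)\le C\nu_BK^{-(1-1/r)},
\]
where we used $\min(1,x)\le x^{1/r}$. Also $\sum_B\nu_B\le Cn(\mathsf P_j,K)$. Hence some $\mathbf n$ satisfies
\[
n(\mathsf P(\mathbf n),K^2)\le CK^{-(1-1/r)}\,n(\mathsf P_j,K).
\]
Take $\mathsf P_{j+1}=\mathsf P(\mathbf n)$, and note that $K_{j+1}/K_j=K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:low}}
The entries of $\mathsf P_h$ sum to at most $mq\le D/4$. Apply Lemma~\ref{lem:pattern} to an arbitrary $y_0\in[1,D/4]$ followed by $\mathsf P_h$. It shows that an occurrence of $\mathsf P_h$ starts within $Rq$ of $y_0$. Hence $n(\mathsf P_h,q)\ge D/(Cq)=\lambda/C$.

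Comparing this with Lemma~\ref{lem:rare} gives
\[
s\ge C^{-1}\lambda\,q^{(1-2^{-h})(1-1/r)} .
\]
We have $q\ge\ell/(C\log\ell)$ and $\lambda\ge(\tau+\ell)/(C\log\ell)$. The exponent of $q$ is strictly larger than $1-\delta$, which absorbs the logarithms. Therefore $s\ge c(\tau+\ell)\ell^{1-\delta}$.\qed

\end{document}
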